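\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Mb}{\mathcal M^\infty}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Kotani's theorem with tails and backgrounds]{Kotani's theorem for continuum quasicrystals: the sharp decay rate and the role of the background}
\author{Claude}
\date{Autonomous unpublished manuscript}

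\begin{abstract}
We study half-line Schr\"odinger operators with potential $\mu=W+\nu*\lambda$, where $\lambda$ has finite local complexity, $\nu\ne0$ is a single site potential and $W$ is a background, for instance an almost periodic one. We show that absolutely continuous spectrum forces $\lambda$ to be eventually periodic if the left tail of $\nu$ decays at an exponential rate larger than $2\sqrt{\bar\mu-E_0}$. Here $\bar\mu$ is the upper mean of $\mu$ and $E_0$ is the bottom of the essential spectrum. The statement fails at equality, and the constant $2$ cannot be lowered even for the Fibonacci chain. In a completely arbitrary background, at most countably many arrangements of the atoms can have absolutely continuous spectrum.
\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Kotani \cite{Kot}, an aperiodic ergodic potential on $\Z$ with finitely many values produces no absolutely continuous spectrum. Remling \cite{Rem} developed a deterministic form of the underlying theory on the real line. Klassert, Lenz and Stollmann used it to prove the following \cite[Theorem 4.1]{KLS}: if a measure $\mu$ has the \emph{simple finite decomposition property} and the half-line operator $-\Delta+\mu$ has some absolutely continuous spectrum, then $\mu$ is eventually periodic. Later work on continuum models, such as \cite{DFG,DL,LSS}, relies on this theorem and inherits its hypothesis.

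The hypothesis requires patches of the potential to repeat exactly. This is lost if the potential of a single atom has a tail, or if the atoms sit in an incommensurate background. For random potentials, long-range single site potentials were treated by Kirsch, Kotani and Simon \cite{KKS}. For subshifts on $\Z$, periodic backgrounds were treated by Damanik, Fillman and Gohlke \cite{DFGo}.

Here we consider $\mu=W+\nu*\lambda$, where $\lambda$ has finite local complexity in the weakest of the senses discussed in \cite{KLS}. Theorem \ref{main} says that absolutely continuous spectrum forces $\lambda$ to be eventually periodic, provided that $W$ is distal at infinity and that the left tail of $\nu$ is $O(e^{-\gamma t})$ with
\[
\gamma>2\sqrt{\bar\mu-E_0}.
\]
The right tail only needs to have finite mass. The case $W=0$, $\nu=\delta_0$ is the theorem of \cite{KLS} with the assumption of simplicity removed.

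One would like to have no condition on the decay rate at all. This is impossible, and the condition above is the exact one. The theorem fails at equality. Moreover, for every $c<2$ there is a Fibonacci chain of identical impurities in a periodic crystal, with $\gamma>c\sqrt{\bar\mu-E_0}$, whose absolutely continuous spectrum contains $[0,\infty)$. Some condition on $W$ is needed as well, since $W$ could cancel $\nu*\lambda$. We show that an arbitrary $W$ can restore absolutely continuous spectrum for at most countably many arrangements of the atoms.

Kotani's argument uses two potentials with the same past and different futures; see also \cite{DK}. In the presence of tails the pasts are only exponentially close. Our main tool is a uniqueness theorem for reflectionless measures in this situation. The comparison of solutions at $-\infty$ in its proof is in the spirit of the holonomies for bunched cocycles used in \cite{ADZ}. The concluding Phragm\'en--Lindel\"of argument is modelled on Bennewitz's proof of the Borg--Marchenko theorem \cite{Ben}.

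Section \ref{S1} collects facts on measure perturbations, and Section \ref{S2} deals with finite local complexity. The uniqueness theorem is proved in Section \ref{S3} and the main result in Section \ref{S4}. Section \ref{S5} treats several kinds of atoms and Section \ref{S6} arbitrary backgrounds. The examples showing optimality are in Section \ref{S7}.

\section{Measure perturbations and reflectionless measures}\label{S1}

As in \cite{KLS,Rem}, let $\mathcal V^C$ be the set of signed Radon measures on $\R$ with $|\mu|(J)\le C\max\{|J|,1\}$ for all intervals $J$, and let $\Mb=\bigcup_C\mathcal V^C$. In the vague topology $\mathcal V^C$ is a compact metric space. We put $S_x\mu(B)=\mu(B+x)$ and write $\omega(\mu)$ for the set of \emph{right limits}, that is, of limits of $S_{x_n}\mu$ with $x_n\to\infty$. The same notation is used for tuples of measures. The letter $K$ denotes constants that may change from line to line.

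The operator $H_\mu=-\Delta+\mu$ on $L^2(\R)$ is defined by the form $h_\mu[u]=\int|u'|^2dx+\int|u|^2d\mu$. Its Dirichlet restriction to $(0,\infty)$ is $H^+_\mu$, and $\Sigma_{ac}(\mu)$ is an essential support of the absolutely continuous part of the spectral measure of $H_\mu^+$. For $z\notin\sigma(H_\mu)$ let $f_\pm$ be the solutions of $-f''+f\mu=zf$ that lie in $W^{1,2}$ near $\pm\infty$. Put $m_\pm(x,z)=\pm f_\pm'(x)/f_\pm(x)$ at points $x$ that are not atoms of $\mu$. The Green function satisfies
\begin{equation}\label{green}
G(x,x;z)=\frac{-1}{m_+(x,z)+m_-(x,z)},\qquad \frac{G(s,x;z)}{G(x,x;z)}=\frac{f_\pm(s)}{f_\pm(x)}\quad\text{if }\pm(s-x)\ge0 .
\end{equation}
The measure $\mu$ is \emph{reflectionless} on a Borel set $A$, written $\mu\in\mathcal R(A)$, if $m_+(x,t+i0)=-\overline{m_-(x,t+i0)}$ for almost every $t\in A$. This does not depend on $x$. It implies $\im m_+>0$ almost everywhere on $A$, so that $A\subset\Sigma_{ac}(\mu)$ up to a null set. We use Theorem 4.1 and Propositions 4.1 and 4.2(a) of \cite{Rem}, numbered as in the arXiv version.

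\begin{theorem}[Remling]\label{remling}
Let $\mu\in\Mb$. Every $\mu'\in\omega(\mu)$ is reflectionless on $\Sigma_{ac}(\mu)$ and satisfies $\sigma(H_{\mu'})\subset\sigma_{ess}(H_\mu^+)$. If $|A|>0$, then $\mathcal R(A)\cap\mathcal V^C$ is closed.
\end{theorem}

\begin{definition}
For $\mu\in\Mb$ put
\[
\bar\mu=\limsup_{L\to\infty}\,\limsup_{x\to\infty}\frac{\mu([x,x+L])}{L},\qquad E_0=\min\sigma_{ess}(H^+_\mu),\qquad \kappa(\mu)=\sqrt{\bar\mu-E_0}.
\]
We say that $\mu$ is \emph{of type $(E,\kappa)$} if $H_\mu\ge E$ and $\limsup_{L\to\infty}\mu([-L,0])/L\le E+\kappa^2$.
\end{definition}

Slowly varying trial functions show that $\bar\mu\ge E_0$. If $m>\bar\mu$, then a sufficiently wide trapezoidal function $\phi$ with integral $1$ satisfies $\int\phi\,dS_x\mu\le m$ for all large $x$. Hence every $\mu'\in\omega(\mu)$ satisfies
\begin{equation}\label{mean}
\int\phi\,dS_x\mu'\le m\qquad\text{for all }x\in\R .
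\end{equation}
Integrating over $x\in[-L,0]$ gives $\mu'([-L,0])\le mL+O(1)$. Thus \emph{every right limit of $\mu$ is of type $(E_0,\kappa(\mu))$}.

We need two estimates.

\begin{lemma}\label{Gbound}
Let $\mu\in\mathcal V^C$, $H_\mu\ge0$ and $R_0>0$. There is $K=K(C,R_0)$ such that for $z=Re^{i\varphi}$ with $R\ge R_0$, $0<\varphi<2\pi$, and $\tau=\sin(\varphi/2)$,
\[
|G(x,y;z)|\le\frac{K}{\tau\sqrt R},\qquad |G(x,x;z)|\ge\frac{\tau}{K\sqrt R}.
\]
\end{lemma}

\begin{proof}
We have $|h_\mu[u]-h_0[u]|\le\frac12h_0[u]+K\|u\|^2$ and $h_\mu\ge0$. So the forms $h_\mu+R$ and $h_0+R$ are comparable, uniformly in $R\ge R_0$. The vector $e_x=(H_\mu+R)^{-1/2}\delta_x\in L^2$ has $\|e_x\|^2=\sup_u|u(x)|^2/(h_\mu+R)[u]$, which is therefore comparable to $R^{-1/2}$. Now $G(x,y;z)=\langle e_x,F(H_\mu)e_y\rangle$ with $F(t)=(t+R)/(t-z)$. For $t\ge0$ we have $|F(t)|\le1/\tau$ and $\im(e^{i\varphi/2}F(t))=\tau|F(t)|^2\ge\tau$.
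\end{proof}

\begin{lemma}\label{growth}
Let $\mu$ be of type $(0,\kappa)$ with $\mu(\{0\})=0$, let $\eta>0$, and put $U=\{z\in\C:\dist(z,[0,\infty))<\eta^2\}$. There is $K$ such that for all $z\in U$ the solutions of $-f''+f\mu=zf$ satisfy
\[
|f(x)|\le K(|f(0)|+|f'(0)|)\,e^{(\kappa+3\eta)|x|}\qquad(x\le0).
\]
\end{lemma}

\begin{proof}
We use the Miura transformation. Let $u$ be the real solution $f_+$ at the energy $-2\eta^2$. By \eqref{green} and Lemma \ref{Gbound}, $u$ has no zeros and $|u(s)|\le K|u(x)|$ for $s\ge x$. The equation gives $|u'(x)|\le K\sup_{[x,x+1]}|u|$. Hence $q=u'/u$ is bounded. From $q'+q^2=\mu+2\eta^2$ we get $\int_x^0q^2\le(\kappa^2+3\eta^2)|x|+K$, and so
\[
\int_x^0|q|\le(\kappa+2\eta)|x|+K .
\]
For $z\in U$ let $k=\sqrt{z+2\eta^2}$, so that $\re k>\eta$ and $|\im k|<\eta$. The function $g=(f'-qf)/k$ is locally absolutely continuous, and
\[
f'=qf+kg,\qquad g'=-kf-qg .
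\]
Thus the logarithmic derivative of $(|f|^2+|g|^2)^{1/2}$ has modulus at most $|q|+|\im k|$.
\end{proof}

\section{Finite local complexity for measures}\label{S2}

\begin{definition}
A measure in $\Mb$, or a finite tuple $\lambda$ of such measures, has \emph{finite local complexity} if there is a set $\mathcal G\subset\R$ such that $\dist(x,\mathcal G)$ stays bounded as $x\to\infty$ and such that, for every $L$, the set $\{1_{(-L,L)}S_g\lambda:g\in\mathcal G\}$ is finite. It is \emph{eventually periodic} if $S_p\lambda=\lambda$ on a right half-line for some $p>0$.
\end{definition}

This holds if $\lambda$ finally has a finite number of local pieces (f.l.p.) in the sense of \cite[Section 3]{KLS}. It holds if $\lambda$ has the finite decomposition property (f.d.p.), that is, if on a right half-line it is a concatenation of pieces from a finite list: take for $\mathcal G$ the grid of the decomposition. In particular it holds for $\delta_D=\sum_{x\in D}\delta_x$ when the gaps of $D$ take finitely many values.

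\begin{lemma}\label{exact}
Let $\lambda$ have finite local complexity and let $x_n\to\infty$. After passing to a subsequence, there are $\lambda'\in\omega(\lambda)$ and $t_n\to0$ such that, on every bounded interval, $S_{x_n}\lambda=S_{t_n}\lambda'$ for all large $n$. In particular, for every $\lambda'\in\omega(\lambda)$ and every $L$ there are arbitrarily large $y$ with $S_y\lambda=\lambda'$ on $(-L,L)$.
\end{lemma}

\begin{proof}
Choose $g_n\in\mathcal G$ with $x_n-g_n$ bounded. Along a diagonal subsequence, $x_n-g_n\to t$, and on every bounded interval $S_{g_n}\lambda$ is eventually equal to a fixed $\lambda^\circ$. Take $\lambda'=S_t\lambda^\circ$ and $t_n=x_n-g_n-t$. For the last claim, start from a sequence with $S_{x_n}\lambda\to\lambda'$ and take $y=x_n-t_n$.
\end{proof}

The next lemma replaces the simplicity assumption of \cite{KLS}. A \emph{minimal set} is a nonempty closed shift invariant set that has no proper subset with these properties.

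\begin{lemma}\label{pair}
Suppose that $\lambda$ has finite local complexity and is not eventually periodic. Then there are $\lambda'\ne\lambda''$ in $\omega(\lambda)$ that agree on $(-\infty,0)$, with $\lambda''$ in a minimal set.
\end{lemma}

\begin{proof}
Fix a minimal set $M\subset\omega(\lambda)$ and $\lambda^0\in M$. By Lemma \ref{exact} there is a strictly increasing sequence $x_n\to\infty$ with $S_{x_n}\lambda=\lambda^0$ on $(-n,n)$. If this equality extended to $(-n,\infty)$ for two values of $n$, then $\lambda$ would be eventually periodic. So for large $n$ there is a largest $s_n\ge n$ such that equality holds on $(-n,s_n)$. Put $\alpha_n=S_{x_n+s_n}\lambda$ and $\beta_n=S_{s_n}\lambda^0\in M$. Then $\alpha_n=\beta_n$ on $(-2n,0)$, but not on $(-1,1)$.

By Lemma \ref{exact}, $\beta_n=S_{y_n}\lambda$ on $(-n,n)$ for some $y_n\ge n$. Applying that lemma to both sequences we may assume that, on every bounded interval and for large $n$,
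\[
\alpha_n=S_{t_n'}\lambda',\qquad\beta_n=S_{t_n''}\lambda'',\qquad\text{where }t_n',t_n''\to0 .
\]
Here $\lambda'\in\omega(\lambda)$, $\lambda''=\lim\beta_n\in M$, and $\lambda'=\lambda''$ on $(-\infty,0)$.

Suppose that $\lambda'=\lambda''$. Then $t_n'\ne t_n''$ for large $n$. The difference quotients $(S_{t_n'}\lambda''-S_{t_n''}\lambda'')/(t_n'-t_n'')$ eventually vanish on each interval $(-L,0)$, and they converge to the distributional derivative of $\lambda''$. So on $(-\infty,0)$ each component of $\lambda''$ is a multiple of Lebesgue measure. Then $M$ contains a fixed point of the shift, and by minimality $\lambda''$ is that fixed point. This gives $\alpha_n=\beta_n$ on $(-1,1)$, a contradiction.
\end{proof}

\section{Reflectionless measures with almost the same past}\label{S3}

A reflectionless measure is determined by its restriction to a half-line \cite{Rem}. We show that its asymptotics already determine it.

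\begin{theorem}\label{rigid}
Let $|A|>0$ and let $\mu_1,\mu_2\in\mathcal R(A)$ be of type $(E,\kappa)$. If
\[
|\mu_1-\mu_2|((-\infty,-t])=O(e^{-\gamma t})\quad(t\to\infty)\qquad\text{for some }\gamma>2\kappa,
\]
then $\mu_1=\mu_2$.
\end{theorem}

\begin{proof}
Subtracting a multiple of Lebesgue measure and translating, we may assume that $E=0$ and that $0$ is not an atom of $\mu_1$ or $\mu_2$. For negative energies $m_\pm$ are real and $m_++m_-\ne0$, so we may assume $A\subset(0,\infty)$. Put $\rho=\mu_2-\mu_1$. Choose $\eta>0$ with $2(\kappa+3\eta)<\gamma$, and let $U$ be as in Lemma \ref{growth}.

An index $j=1,2$ refers to the equation with potential $\mu_j$. Let $c_j,s_j$ be the solutions with $c_j(0)=s_j'(0)=1$ and $c_j'(0)=s_j(0)=0$. For $z\notin[0,\infty)$ we normalize $f_\pm^j=c_j\pm m^j_\pm(0,z)s_j$ and put $g_j(z)=G_j(0,0;z)$. We write $w(f,h)=fh'-f'h$.

\smallskip
\emph{Step 1: a pairing at $-\infty$.} If $f$ solves the first equation and $h$ the second, at the same $z$, then $dw(f,h)=fh\,d\rho$. For $z\in U$, Lemma \ref{growth} shows that
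\[
[f,h]:=\lim_{x\to-\infty}w(f,h)(x)=w(f,h)(0)-\int_{(-\infty,0)}fh\,d\rho
\]
exists. The four pairings of $c_1,s_1$ with $c_2,s_2$ are bounded analytic functions on $U$, and they are real on $U\cap\R$. We will prove that $B(z)=[s_1,s_2]$ vanishes.

\smallskip
\emph{Step 2: use of the reflectionless property.} Let $z\notin[0,\infty)$. On $(-\infty,0)$ the functions $f^j_-$ are bounded, so $w(f_-^1,f_-^2)$ has a limit at $-\infty$. Since this Wronskian is integrable there, the limit is $0$. In particular, $b_-=[f^1_-,f^2_-]$ vanishes on $U\cap\C^+$.

Let $b_+=[f_+^1,f_+^2]$. By bilinearity, $b_\pm$ is a polynomial in $\pm m_\pm^1(0,z)$ and $\pm m_\pm^2(0,z)$ whose coefficients are the four pairings of Step 1. These are real on $A$, where $m_+^j=-\overline{m_-^j}$. So $b_+$ has the nontangential limit $\overline{b_-}=0$ almost everywhere on $A$. By the Luzin--Privalov theorem, $b_+=0$ on $U\cap\C^+$.

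Since $s_j=-g_j(f_+^j-f_-^j)$, we obtain
\begin{equation}\label{B1}
B=-g_1g_2\bigl([f_+^1,f_-^2]+[f_-^1,f_+^2]\bigr)\qquad\text{on }U\cap\C^+ .
\end{equation}

\smallskip
\emph{Step 3: $B$ is entire.} Let $z\notin[0,\infty)$ and let $R,\tau$ be as in Lemma \ref{Gbound}. Since $w(f_-^1,f_-^2)$ vanishes at $-\infty$,
\[
d(y):=m_-^1(y,z)-m_-^2(y,z)=\int_{(-\infty,y)}\frac{f_-^1(s)f_-^2(s)}{f_-^1(y)f_-^2(y)}\,d\rho(s).
\]
By \eqref{green} and Lemma \ref{Gbound}, $|d(y)|\le K\tau^{-4}e^{\gamma y}$ for $y\le0$ and $R\ge R_0$. Hence
\[
a(z)=\lim_{x\to-\infty}\frac{f_-^1(x)}{f_-^2(x)}=\exp\int_{-\infty}^0d(y)\,dy
\]
is analytic and free of zeros on $\C\setminus[0,\infty)$, and $|\log|a||\le K\tau^{-4}$ for $R\ge1$. Next, $w(f_-^2,f_+^2)=-1/g_2$, and
\[
\frac{w(f_-^1,f_+^2)(x)}{w(f_-^2,f_+^2)}=\frac{f_-^1(x)}{f_-^2(x)}\bigl(1-G_2(x,x;z)\,d(x)\bigr)\longrightarrow a\qquad(x\to-\infty).
\]
So $[f_-^1,f_+^2]=-a/g_2$. Exchanging the two equations gives $[f_+^1,f_-^2]=1/(ag_1)$. Now \eqref{B1} becomes
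\begin{equation}\label{B2}
B=ag_1-g_2/a .
\end{equation}
The left side is analytic on $U$ and the right side on $\C\setminus[0,\infty)$. The intersection of these sets is connected, so $B$ extends to an entire function.

\smallskip
\emph{Step 4: $B=0$.} On $U$ the function $B$ is bounded. Outside $U$ we have $1/\tau\le KR$ for $R\ge1$, so \eqref{B2} and Lemma \ref{Gbound} give $|B(z)|\le\exp(KR^4)$. Outside the sector $|\arg z|<\pi/16$, where $\tau$ is bounded below, they give $B(z)=O(R^{-1/2})$. The sector has opening $\pi/8<\pi/4$, so $B$ is bounded in it by the Phragm\'en--Lindel\"of principle. By Liouville's theorem, $B=0$.

\smallskip
\emph{Step 5.} We have shown that $g_2=a^2g_1$. The same argument applies with any base point $x$ that is not an atom, and then $a$ is replaced by $af_-^2(x)/f_-^1(x)$. Fix $z\in\C^+$. As $G_j(x,x;z)$ is a constant multiple of $f_-^j(x)f_+^j(x)$, it follows that $f_+^2/f_-^2$ is a constant multiple of $f_+^1/f_-^1$. Differentiation shows that $(f_-^2)^2$ is a constant multiple of $(f_-^1)^2$. So the two equations have a common solution without zeros, and $\mu_1=\mu_2$.
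\end{proof}

\section{The main result}\label{S4}

We call $W\in\Mb$ \emph{distal at infinity} if $\inf_{t\in\R}\dist(S_tW_1,S_tW_2)>0$ for any two distinct $W_1,W_2\in\omega(W)$. Examples are almost periodic measures, measures with $S_xW\to0$ as $x\to\infty$, bounded functions whose derivative tends to $0$, and $\sum_n\cos(P(n))\delta_n$ with a real polynomial $P$. Finite sums of such measures qualify too, because products and factors of distal flows are distal.

We say that a finite signed measure $\nu$ has \emph{left decay rate} $\gamma>0$ if $|\nu|((-\infty,-t])=O(e^{-\gamma t})$ as $t\to\infty$.

\begin{theorem}\label{main}
Let $\mu=W+\nu*\lambda$, where $\lambda\in\Mb$ has finite local complexity, $W$ is distal at infinity, and $\nu\ne0$ has left decay rate
\[
\gamma>2\kappa(\mu).
\]
If $H_\mu^+$ has some absolutely continuous spectrum, then $\lambda$ is eventually periodic.
\end{theorem}

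The plan is as follows. If $\lambda$ is not eventually periodic, two of its right limits have the same past. We show that both occur with the same right limit of the background. The resulting potentials are reflectionless and exponentially close at $-\infty$, so they are equal. For later use we carry this out for several single site potentials at once.

\begin{prop}\label{collapse}
Let $\mu=W+\sum_{j=1}^r\nu_j*\lambda_j$, where $\lambda=(\lambda_1,\dots,\lambda_r)$ has finite local complexity, $W$ is distal at infinity, and all $\nu_j$ have left decay rate $\gamma>2\kappa(\mu)$. Suppose that $|\Sigma_{ac}(\mu)|>0$ and that $\lambda$ is not eventually periodic. Then the pair $\lambda',\lambda''$ of Lemma \ref{pair} satisfies
\[
\sum_j\nu_j*(\lambda_j'-\lambda_j'')=0 .
\]
\end{prop}

\begin{proof}
Let $Y$ be the set of right limits of the tuple $(W,\lambda)$, and choose $W'$ with $(W',\lambda')\in Y$. We claim that $(W',\lambda'')\in Y$. This is a standard argument with idempotents, see \cite[Chapters 8 and 9]{Fur}.

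Let $\mathcal E$ be the set of pointwise limits of nets of maps $S_t$, $t\to-\infty$, on the compact space $\omega(W)\times\omega(\lambda)$. It is a compact semigroup in which $p\mapsto pq$ is continuous, and it acts on each factor. The closed subsemigroup $\{p\in\mathcal E:p\lambda''=\lambda''\}$ is nonempty because $\lambda''$ lies in a minimal set. By the Ellis--Numakura lemma it contains an idempotent $u$. Since $u(uW')=uW'$, distality gives $uW'=W'$. Since $\lambda'=\lambda''$ on $(-\infty,0)$, we have $u\lambda'=u\lambda''=\lambda''$. As $Y$ is closed and invariant, $(W',\lambda'')=u(W',\lambda')\in Y$.

Convolution with a finite measure is vaguely continuous on $\mathcal V^C$. So $\mu'=W'+\sum\nu_j*\lambda_j'$ and $\mu''=W'+\sum\nu_j*\lambda_j''$ are right limits of $\mu$. They are reflectionless on $\Sigma_{ac}(\mu)$ and of type $(E_0,\kappa(\mu))$. The measures $\xi_j=\lambda_j'-\lambda_j''$ are translation bounded and supported in $[0,\infty)$, so
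\[
|\mu'-\mu''|((-\infty,-t])\le\sum_j\int|\nu_j|((-\infty,-t-s])\,d|\xi_j|(s)=O(e^{-\gamma t}).
\]
Theorem \ref{rigid} gives $\mu'=\mu''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\lambda$ is not eventually periodic, Proposition \ref{collapse} gives $\nu*\xi=0$ for some nonzero $\xi\in\Mb$ supported in $[0,\infty)$. The Laplace transforms $\hat\nu(\zeta)=\int e^{-\zeta x}d\nu$ and $\hat\xi(\zeta)$ converge absolutely and are analytic for $0<\re\zeta<\gamma$. Neither vanishes identically, but $\hat\nu\hat\xi=0$. This is a contradiction.
\end{proof}

\begin{coro}
Let $\lambda\in\Mb$ have finite local complexity, for instance f.d.p.\ or f.l.p. Then $H_\lambda^+$ has some absolutely continuous spectrum if and only if $\lambda$ is eventually periodic.
\end{coro}

\begin{proof}
Take $W=0$ and $\nu=\delta_0$. The converse is Floquet theory.
\end{proof}

\begin{remark}
(1) If $\nu$ is supported in a right half-line, or is a Gaussian, the condition on $\gamma$ is void.

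(2) If $\mu\ge0$, then $\kappa(\mu)^2\le\bar\mu$. For $\mu=g\sum_{x\in D}e^{-\gamma|\cdot-x|}$ with $g>0$, where the gaps of $D$ take finitely many values and are at least $\ell$, the theorem therefore applies as soon as $8g<\gamma^3\ell$.

(3) If the hypotheses hold for $\mu$ and for its reflection, and $\lambda$ is not eventually periodic at either end, then $H_\mu$ has no absolutely continuous spectrum. The condition on $\lambda$ is met by every element of a minimal aperiodic measure dynamical system.
\end{remark}

\section{Several kinds of atoms}\label{S5}

Let $(a_n)_{n\in\Z}$ be a sequence in $\{1,\dots,r\}$, let $l_1,\dots,l_r>0$, and let $x_{n+1}-x_n=l_{a_n}$. Given finite measures $\nu_1,\dots,\nu_r$, put
\[
\mu_0=\sum_n\nu_{a_n}*\delta_{x_n}=\sum_j\nu_j*\lambda_j,\qquad\lambda_j=\sum_{a_n=j}\delta_{x_n}.
\]
If the $\nu_j$ have compact support, then $\mu_0$ itself has finite local complexity and Theorem \ref{main} applies. In general the tails of different atoms may cancel, so the conclusion has to refer to $\mu_0$ and not to the sequence.

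\begin{theorem}\label{species}
Let $\mu=W+\mu_0$ with $W$ distal at infinity, and let $|\nu_j|(\{|x|\ge t\})=O(e^{-\gamma t})$ for all $j$, where $\gamma>2\kappa(\mu)$. Assume that the $l_j$ are commensurate or that $r=2$. If $H_\mu^+$ has some absolutely continuous spectrum, then there is a periodic measure $\mu_{per}$ with $|\mu_0-\mu_{per}|([t,\infty))=O(e^{-\gamma t})$.
\end{theorem}

The commensurate case rests on a determinant argument of the kind used by Borel and P\'olya for power series with integer coefficients. The ring $P=\Q[t,t^{-1}]$ acts on sequences and measures, with $t$ acting as the lattice shift.

\begin{lemma}\label{det}
Let $\xi_1,\dots,\xi_q$ be bounded integer sequences on $\Z$ that are linearly independent over $P$. If $g_1,\dots,g_q$ are exponentially decaying sequences with $\sum_jg_j*\xi_j=0$, then all $g_j$ vanish.
\end{lemma}

\begin{proof}
Suppose that $g_1\ne0$, and let $D=q(4N+1)$. By independence, the vectors $(\xi_j(m-n))_{j\le q,\,|n|\le2N}\in\Z^D$, $m\in\Z$, span $\Q^D$. So $D$ of them form the rows of a matrix $M$ with $|\det M|\ge1$ and $\|M\|\le KN$.

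For a sequence $p$ supported in $[-N,N]$, let $v(p)\in\C^D$ be the restriction of $(p*g_j)_j$ to $[-2N,2N]$. The omitted part has $\ell^1$ norm at most $Ke^{-cN}\|p\|_2$ for some $c>0$. Since $\sum_jp*g_j*\xi_j=0$, we get $\|Mv(p)\|_2\le KNe^{-cN}\|p\|_2$.

The Fourier series $\hat g_1$ is real analytic and not identically zero. So for some $k$ we have $|\hat g_1|\ge N^{-k}/K$ outside a set of normalized measure $1/(4N+2)$. As $|\hat p|^2\le(2N+1)\|p\|_2^2$, that set carries at most half of $\int|\hat p|^2$. Hence $\|v(p)\|_2\ge N^{-k}\|p\|_2/K$ for large $N$.

Thus $M$ has $2N+1$ singular values below $e^{-cN/2}$, and $|\det M|\le(KN)^De^{-cN^2}<1$ for large $N$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{species}]
It suffices to show that $\mu_0$ is periodic, or to write it as $\sum\tilde\nu_j*F_j$ with $F$ eventually periodic and with $\tilde\nu_j$ of the same decay.

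\emph{Commensurate lengths.} All $x_n$ lie in a translate of a lattice, which we identify with $\Z$. Among all representations $\mu_0=\sum_{j=1}^s\tilde\nu_j*F_j$ with bounded integer sequences $F_j$ and with $\tilde\nu_j$ of the given decay, choose one with $s$ minimal. Suppose that $F$ is not eventually periodic. Proposition \ref{collapse} gives $\xi=F'-F''\ne0$, supported in $[0,\infty)$, with $\sum\tilde\nu_j*\xi_j=0$. It lives on a single translate of the lattice. Indeed, either $F'$ and $F''$ share a nonzero past, or $F''=0$ by minimality.

Since the $\xi_j$ vanish on a left half-line, the $P$-module they generate is torsion free. It is therefore free, of some rank $q\ge1$. So there is $Q\in GL_s(P)$ with $Q\xi=(\xi_1^*,\dots,\xi_q^*,0,\dots,0)$ and $\xi_1^*,\dots,\xi_q^*$ independent. Multiplying $Q$ by an integer, we may assume that its entries have integer coefficients. Put $\nu^*=\tilde\nu Q^{-1}$ and $F^*=QF$. Then
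\[
\mu_0=\sum_{j\le s}\nu_j^**F_j^*,\qquad\sum_{j\le q}\nu_j^**\xi_j^*=0 .
\]
Apply Lemma \ref{det} to $g_j(n)=(\phi*\nu_j^*)(x+n)$, for all $\phi\in C_c(\R)$ and $x\in\R$. It gives $\nu_1^*=0$, contrary to the minimality of $s$.

\emph{Two tiles.} If $\lambda$ is not eventually periodic, Proposition \ref{collapse} gives $\xi=\lambda'-\lambda''\ne0$ with $\hat\nu_1\hat\xi_1+\hat\nu_2\hat\xi_2=0$. Let $\chi_j=1_{[0,l_j)}$. The identity $\chi_1*\lambda_1+\chi_2*\lambda_2=1$ passes to right limits, so $\hat\chi_1\hat\xi_1+\hat\chi_2\hat\xi_2=0$ as well. Hence $\nu_1*\chi_2=\nu_2*\chi_1$. It follows that $\chi_1*\mu_0=\nu_1*(\chi_1*\lambda_1+\chi_2*\lambda_2)$ is constant. Differentiating, we see that $\mu_0$ has period $l_1$.
\end{proof}

We do not know whether Theorem \ref{species} holds for three or more tiles of incommensurate lengths. In that case Proposition \ref{collapse} still excludes absolutely continuous spectrum for every $\lambda$ that is not eventually periodic, unless the $\nu_j$ satisfy the linear relation stated there.

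\section{Arbitrary backgrounds}\label{S6}

\begin{theorem}\label{count}
Let $W\in\Mb$ be arbitrary, let $\nu\ne0$ have left decay rate $\gamma$, and let $F\subset(0,\infty)$ be finite. Among the sets $D=\{0=x_0<x_1<\cdots\}$ with gaps in $F$, there are at most countably many for which $\mu_D=W+\nu*\delta_D$ satisfies $2\kappa(\mu_D)<\gamma$ and $|\Sigma_{ac}(\mu_D)|>0$.
\end{theorem}

\begin{proof}
Call two sets equivalent if their gap sequences have a common tail, up to a shift. The classes are countable. So if the theorem fails, there are uncountably many pairwise inequivalent sets with the stated properties.

For each of them choose rational numbers $E\le E_0$ and $m>\bar\mu_D$ with $2\sqrt{m-E}<\gamma$, a function $\phi$ as in \eqref{mean} from a fixed countable family, and $N\in\mathbb N$ with $|\Sigma_{ac}(\mu_D)\cap[-N,N]|>0$. Uncountably many sets share the same choices. Since $L^1(-N,N)$ is separable, the indicator function of one of the sets $\Sigma_{ac}(\mu_D)\cap[-N,N]$ is approximated arbitrarily well by uncountably many others. Hence there are pairwise inequivalent $D_1,D_2,\dots$ for which all $\Sigma_{ac}(\mu_{D_j})$ contain a common set $A$ of positive measure.

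Let $Y$ consist of the pairs $(W',D')$, where $W'\in\omega(W)$ and $D'$ is a two-sided set with gaps in $F$, such that $\mu'=W'+\nu*\delta_{D'}$ lies in $\mathcal R(A)$ and satisfies $H_{\mu'}\ge E$ and \eqref{mean}. By Theorem \ref{remling}, $Y$ is compact and contains all right limits of all $(W,D_j)$. Theorem \ref{rigid} and the Laplace transform argument in the proof of Theorem \ref{main} show:
\begin{equation}\label{det2}
(W',D'),(W',D'')\in Y,\quad D'=D''\text{ on }(-\infty,0)\quad\Longrightarrow\quad D'=D''.
\end{equation}

Fix $n$. For large $x$, record for each $D_j$ its last point before $x$ and the $n$ gaps preceding that point. By the pigeonhole principle there is $J$, independent of $x$, such that two of $D_1,\dots,D_J$ have the same $n$ gaps and recorded points at distance at most $1/n$. One pair $D_i,D_j$ does so for arbitrarily large $x$. As they are inequivalent, their subsequent gaps must differ at some stage. So there are arbitrarily large $p\in D_i$ and $p'\in D_j$ with $|p-p'|\le1/n$ that are preceded by the same $n$ gaps and followed by different gaps.

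Shift by $p$ and pass to a limit, first as $p\to\infty$ and then as $n\to\infty$. This gives $(W',D'),(W',D'')\in Y$ such that $D'$ and $D''$ contain $0$, agree on $(-\infty,0]$, and have different gaps after $0$. This contradicts \eqref{det2}.
\end{proof}

\section{Aperiodic chains with absolutely continuous spectrum}\label{S7}

We first show that the inequality $\gamma>2\kappa$ must be strict. To our knowledge, the use of sparse reflectionless bumps goes back to Molchanov \cite{Mol}.

\begin{example}
Let $\nu(x)=-2\sech^2x$, let $J\subset\mathbb N$ be infinite, and let $\mu=\sum_{j\in J}\nu(\cdot-j^2)$. Then $\bar\mu=0$. The spectrum of $H_\nu$ is $\{-1\}\cup[0,\infty)$, so $E_0=-1$ by the IMS localization formula. Thus $\nu$ has decay rate $2=2\kappa(\mu)$.

At the energy $k^2>0$ the potential $\nu$ has the solution $e^{ikx}(k+i\tanh x)$, and $|k+i|=|k-i|$. Cut the line at the midpoints between consecutive bumps. The transfer matrix for $(f,f'/k)$ across the interval containing $j^2$ is then within $O(e^{-j})$ of a rotation. So all solutions are bounded, and $\Sigma_{ac}(\mu)\supset(0,\infty)$ by \cite{Sto}. Hence Theorem \ref{main} fails for $\gamma=2\kappa$. So does Theorem \ref{count}: take $W=-\nu*\delta_{\mathbb N_0}$ and $D=\mathbb N_0\cup\{j^2+\frac12:j\in J\}$.
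\end{example}

This example is far from being a quasicrystal. We now show that the threshold is the same for Sturmian sequences
\[
a_n=\lfloor\vartheta+(n+1)\alpha\rfloor-\lfloor\vartheta+n\alpha\rfloor\in\{0,1\},\qquad\alpha\in(0,1)\setminus\Q,\quad\vartheta\in\R .
\]
The Fibonacci sequence corresponds to $\alpha=(\sqrt5-1)/2$.

\begin{theorem}\label{fib}
Let $0<c<2$ and let $\alpha\in(0,1)$ be irrational. There are $\ell,\gamma>0$, a bounded $\ell$-periodic function $W$ and a function $\nu\ne0$ with $|\nu(x)|\le Ke^{-\gamma|x|}$ such that, for every $\vartheta$, the potential
\[
V_a=W+\sum_{n\in\Z}a_n\,\nu(\cdot-n\ell)
\]
is reflectionless on $(0,\infty)$ and satisfies $\gamma>c\,\kappa(V_a)$. In particular $\Sigma_{ac}(V_a)\supset(0,\infty)$.
\end{theorem}

We will construct a dilute gas of solitons centred near the points $n\ell+a_n$, and then show that it depends affinely on the Sturmian sequence. We describe solitons as particles, following Ruijsenaars and Schneider \cite{RS}. For a finite interval $I\subset\Z$, an increasing vector $(y_n)_{n\in I}$ and a positive vector $(p_n)_{n\in I}$, let $\Lambda$ be the matrix
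\[
\Lambda_{nm}=\sqrt{p_np_m}\,\sech(y_n-y_m).
\]

\begin{lemma}\label{RS}
For such initial data at $x=0$, the system
\begin{equation}\label{ode}
y_n'=-p_n,\qquad p_n'=-4\sum_{m\ne n}\frac{p_np_m}{\sinh2(y_n-y_m)}
\end{equation}
has a global solution, with $y$ increasing and $p$ positive, along which the eigenvalues $k_j>0$ of $\Lambda$ are constant. The potential
\begin{equation}\label{pot}
V=-2\sum_{n,m}p_np_m\sech y_n\,\sech y_m\,\sech(y_n-y_m)
\end{equation}
is reflectionless on $(0,\infty)$, and the negative spectrum of $H_V$ consists of the $|I|$ simple eigenvalues $-k_j^2$.
\end{lemma}

\begin{proof}
Form $\Lambda$, $\Gamma=\operatorname{diag}(e^{2y_n})$ and $v_n=\sqrt{2p_n}\,e^{y_n}$ from the initial data. Then $\Lambda\Gamma+\Gamma\Lambda=vv^T$, and $\Lambda$ is a positive definite matrix of Cauchy type. In an eigenbasis of $\Lambda$, the matrix $\Gamma(x)=e^{-x\Lambda}\Gamma e^{-x\Lambda}$ has entries $c_ic_je^{-(k_i+k_j)x}/(k_i+k_j)$. Since it is invertible, the $k_j$ are distinct and $c_j\ne0$. By the formula of Kay and Moses \cite{KM}, $V=-2(\log\det(1+\Gamma(x)))''$ has the stated spectral properties.

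With $v(x)=e^{-x\Lambda}v$ we have $\Gamma'=-vv^T$ and $v'=-\Lambda v$. Let $g_n=e^{2y_n(x)}$ be the eigenvalues of $\Gamma(x)$ in increasing order. In the corresponding eigenbasis $\Lambda$ has entries $v_nv_m/(g_n+g_m)$. Since $\Lambda$ is invertible, the $g_n$ stay distinct and we may take $v_n>0$. Thus these entries have the required form, with $p_n=v_n^2/(2g_n)$. First order perturbation theory gives
\[
g_n'=-v_n^2,\qquad\frac{v_n'}{v_n}=-\sum_m\frac{v_m^2}{g_n+g_m}-\sum_{m\ne n}\frac{v_m^2}{g_n-g_m},
\]
which is \eqref{ode}. Finally, $(\log\det(1+\Gamma))'=-\sum p_n(1+\tanh y_n)$ and $\sum p_n$ is constant. So $V=2(\sum p_n\tanh y_n)'$. Inserting \eqref{ode} and symmetrizing in $n,m$ gives \eqref{pot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fib}]
Fix $\gamma\in(c,2)$, and choose $\theta,\varepsilon\in(0,1)$ with $\beta:=2\theta-\varepsilon>\gamma$. In Steps 1--3, $a$ is an arbitrary sequence in $\{0,1\}$ and $x_n=n\ell+a_n$. The constants $K$, and the meaning of ``$\ell$ large'', do not depend on $I$ or $a$. In Steps 1 and 2 the constants do not depend on $\ell$ either.

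\smallskip
\emph{Step 1: a truncated problem.} Modify the right side of the second equation in \eqref{ode} as follows. Replace each $p_n$ by the nearest point of $[\frac12,2]$. For $n>m$ replace $y_n-y_m$ by $\max\{y_n-y_m,\theta\ell(n-m)\}$, and $y_m-y_n$ by the negative of this number. Call the result $F_n$. Its $m$th term, and the Lipschitz constant of that term, are at most $Ke^{-2\theta\ell|n-m|}$. We solve $y_n'=-p_n$, $p_n'=F_n$ with the conditions $y_n(n\ell)=a_n$ and $p_n(n\ell)=1$. Equivalently,
\begin{equation}\label{int}
p_n(x)=1+\int_{n\ell}^xF_n(s)\,ds,\qquad y_n(x)=x_n-x-\int_{n\ell}^x(x-s)F_n(s)\,ds .
\end{equation}
Measure the distance between two families of trajectories by $\max_ne_n$, where
\[
e_n=\sup_xe^{-\varepsilon|x-n\ell|}\bigl(|y_n-\tilde y_n|+|p_n-\tilde p_n|\bigr)(x).
\]
The corresponding quantity for the right sides of \eqref{int} is at most
\[
K\sum_{m\ne n}e^{-\beta\ell|n-m|}(e_n+e_m).
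\]
So for large $\ell$ the contraction principle gives a unique solution. Since $|F_n|\le Ke^{-2\theta\ell}$,
\begin{equation}\label{near}
|p_n(x)-1|+|y_n(x)-(x_n-x)|\le Ke^{-2\theta\ell}(1+|x-n\ell|)^2 .
\end{equation}
By this bound and uniqueness, the values $y_n(0),p_n(0)$ depend continuously on $\ell$.

\smallskip
\emph{Step 2: the truncation is inactive.} Fix $I$ and $a$, and put $\eta=\frac12e^{-\theta\ell}$. Call $\ell$ \emph{good} if at $x=0$ the vector $y$ is increasing, $p$ is positive and $\|\Lambda-1\|\le\eta$. Let $\ell$ be good. The solution of \eqref{ode} with these initial values has $\|\Lambda-1\|\le\eta$ for all $x$, by Lemma \ref{RS}. Looking at the entries of $\Lambda$ we find
\begin{equation}\label{sep}
|p_n-1|\le\eta,\qquad y_{n+1}-y_n\ge\theta\ell .
\end{equation}
So this solution also solves the truncated system, and it is the solution of Step 1.

We now improve the bound on $\Lambda$. Let $V$ be given by \eqref{pot} and let $V^0=-2\sum_{n\in I}\sech^2(\cdot-x_n)$. Since $p_n\ge\frac12$, the numbers $y_n(x)-a_n$ and $n\ell-x$ have the same sign and modulus at least $|x-n\ell|/2$. By \eqref{near} and the mean value theorem, the sum of the diagonal terms in \eqref{pot} is within $Ke^{-2\theta\ell}$ of $V^0$. For the other terms use \eqref{sep} and
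\[
|y_n|+|y_m|+|y_n-y_m|\ge\tfrac12(|y_n|+|y_m|)+\tfrac32|y_n-y_m| .
\]
This gives
\begin{equation}\label{close}
\|V-V^0\|_\infty\le Ke^{-3\theta\ell/2}.
\end{equation}

Fix $\theta'\in(\theta,1)$ and let $\phi_n=\sech(\cdot-x_n)$. Then
\[
|(H_{V^0}+1)\phi_n|=2\phi_n\sum_{m\ne n}\sech^2(\cdot-x_m)\le Ke^{-\theta'\ell}e^{-(1-\theta')|\cdot-x_n|}.
\]
For large $\ell$ the Gram matrix of the $\phi_n$ is close to twice the identity. By the Schur test and \eqref{close}, every $\psi$ in the $|I|$-dimensional span of the $\phi_n$ satisfies
\[
\|(H_V+1)\psi\|\le\delta\|\psi\|,\qquad\delta=K(e^{-\theta'\ell}+e^{-3\theta\ell/2}).
\]
So $H_V$ has at least $|I|$ eigenvalues within $\delta$ of $-1$. By Lemma \ref{RS} these are all the $-k_j^2$. Hence $\|\Lambda-1\|\le\delta\le\eta/2$ if $\ell\ge\ell_0$, where $\ell_0$ does not depend on $I$ or $a$.

It follows that the good values form an open and closed subset of $[\ell_0,\infty)$. For fixed $I$, \eqref{near} gives $\|\Lambda-1\|=O(\ell^2e^{-2\theta\ell}+e^{-\ell})$ at $x=0$ as $\ell\to\infty$, so this subset is not empty. Hence every $\ell\ge\ell_0$ is good. We denote the resulting potential by $V_{I,a}$.

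\smallskip
\emph{Step 3: locality.} Let $I$ and $\tilde I$ contain $[-N,N]$, and let $a=\tilde a$ on $[-N,N]$. For $|n|\le N$, \eqref{int} gives
\[
e_n\le K\sum_{|m|\le N,\ m\ne n}e^{-\beta\ell|n-m|}(e_n+e_m)+Ke^{-2\theta\ell(N+1-|n|)} .
\]
Multiply by $e^{\gamma\ell(N-|n|)}$ and take the maximum over $n$. As $\beta>\gamma$, the sum can be absorbed for large $\ell$, and we obtain $e_n\le Ke^{-\gamma\ell(N-|n|)}$.

We now fix a large $\ell$ and let constants depend on it. For $x\in[0,\ell]$ we have $|y_n(x)|\ge\theta\ell|n|-K$ by \eqref{sep}. The same holds on the segment joining the two configurations. Moreover $|y_n|+|y_m|+|y_n-y_m|\ge2\max\{|y_n|,|y_m|\}$. So the $(n,m)$ term of \eqref{pot} and its first derivatives in $y$ and $p$ are $O(e^{-2\theta\ell j})$, where $j=\max\{|n|,|m|\}$. Therefore, on $[0,\ell]$,
\begin{equation}\label{loc}
\begin{split}
|V_{I,a}-V_{\tilde I,\tilde a}|&\le K\sum_{j\le N}(j+1)e^{-\beta\ell j}e^{-\gamma\ell(N-j)}+K\sum_{j>N}(j+1)e^{-2\theta\ell j}\\
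&\le Ke^{-\gamma\ell N}.
\end{split}
\end{equation}
The construction commutes with shifts by $\ell$. So $V_a=\lim_NV_{[-N,N],a}$ exists locally uniformly and boundedly, and shifting $a$ by one site shifts $V_a$ by $\ell$. By Theorem \ref{remling}, $V_a$ is reflectionless on $(0,\infty)$. Also $V_a\le0$ and $H_{V_a}\ge-(1+\eta)^2$, so $\kappa(V_a)\le1+\eta$. By \eqref{close}, $V_a(0)$ is close to $-2\sech^2a_0$.

\smallskip
\emph{Step 4: linearization.} Now let $a$ be Sturmian, and fix $x\in[0,\ell)$. Put $h_0=V_{\{0\},a}(x)$ and $h_N=V_{[-N,N],a}(x)-V_{[-N+1,N-1],a}(x)$ for $N\ge1$. Then $|h_N|\le Ke^{-\gamma\ell N}$ by \eqref{loc}.

As a function of $\vartheta\in\R/\Z$, $a_j$ is a right continuous step function with a jump $+1$ at $-(j+1)\alpha$ and a jump $-1$ at $-j\alpha$. So $h_N$ is a right continuous step function with jumps $J_j$ at the distinct points $-j\alpha$, $-N\le j\le N+1$, and these jumps sum to zero. Put $c_{N,j}=-\sum_{i\le j}J_i$. Then $h_N-\sum_{|j|\le N}c_{N,j}a_j$ has no jumps, so it is a constant $w_N$. We have $|c_{N,j}|\le K(N+1)e^{-\gamma\ell N}$ and $|w_N|\le K(N+1)^2e^{-\gamma\ell N}$. Summing over $N$ gives
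\[
V_a(x)=W(x)+\sum_jc_j(x)a_j,\qquad|c_j(x)|\le K(|j|+1)e^{-\gamma\ell|j|},
\]
with bounded measurable $W$ and $c_j$ that do not depend on $\vartheta$.

Extend $W$ periodically and define $\nu(x-j\ell)=c_j(x)$. Covariance under shifts gives $V_a=W+\sum_na_n\nu(\cdot-n\ell)$ on all of $\R$. Since $V_a(0)$ depends on $a_0$, we have $\nu\ne0$. Finally, $|\nu(x)|\le K(1+|x|)e^{-\gamma|x|}$. If $\ell$ was chosen so large that $c(1+\eta)<\gamma$, the theorem follows after decreasing $\gamma$ slightly.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADZ} A. Avila, D. Damanik, Z. Zhang, Schr\"odinger operators with potentials generated by hyperbolic transformations: I. Positivity of the Lyapunov exponent, \emph{Invent. Math.} 231 (2023), 851--927.
\bibitem{Ben} C. Bennewitz, A proof of the local Borg--Marchenko theorem, \emph{Comm. Math. Phys.} 218 (2001), 131--132.
\bibitem{DFGo} D. Damanik, J. Fillman, P. Gohlke, Spectral characteristics of Schr\"odinger operators generated by product systems, arXiv:2203.11739.
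\bibitem{DFG} D. Damanik, J. Fillman, A. Gorodetski, Continuum Schr\"odinger operators associated with aperiodic subshifts, \emph{Ann. Henri Poincar\'e} 15 (2014), 1123--1144.
\bibitem{DK} D. Damanik, R. Killip, Ergodic potentials with a discontinuous sampling function are non-deterministic, \emph{Math. Res. Lett.} 12 (2005), 187--192.
\bibitem{DL} D. Damanik, D. Lenz, Absence of absolutely continuous spectrum for generic quasi-periodic Schr\"odinger operators on the real line, arXiv:1909.00378.
\bibitem{Fur} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.
\bibitem{KM} I. Kay, H. E. Moses, Reflectionless transmission through dielectrics and scattering potentials, \emph{J. Appl. Phys.} 27 (1956), 1503--1508.
\bibitem{KKS} W. Kirsch, S. Kotani, B. Simon, Absence of absolutely continuous spectrum for some one dimensional random but deterministic Schr\"odinger operators, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 42 (1985), 383--406.
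\bibitem{KLS} S. Klassert, D. Lenz, P. Stollmann, Delone measures of finite local complexity and applications to spectral theory of one-dimensional continuum models of quasicrystals, \emph{Discrete Contin. Dyn. Syst.} 29 (2011), 1553--1571; arXiv:1003.3574.
\bibitem{Kot} S. Kotani, Jacobi matrices with random potentials taking finitely many values, \emph{Rev. Math. Phys.} 1 (1989), 129--133.
\bibitem{LSS} D. Lenz, C. Seifert, P. Stollmann, Zero measure Cantor spectra for continuum one-dimensional quasicrystals, \emph{J. Differential Equations} 256 (2014), 1905--1926.
\bibitem{Mol} S. Molchanov, Multiscale averaging for ordinary differential equations, in: \emph{Homogenization}, World Scientific, 1999.
\bibitem{Rem} C. Remling, The absolutely continuous spectrum of one-dimensional Schr\"odinger operators, \emph{Math. Phys. Anal. Geom.} 10 (2007), 359--373; arXiv:0710.4128.
\bibitem{RS} S. N. M. Ruijsenaars, H. Schneider, A new class of integrable systems and its relation to solitons, \emph{Ann. Physics} 170 (1986), 370--405.
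\bibitem{Sto} G. Stolz, Bounded solutions and absolute continuity of Sturm--Liouville operators, \emph{J. Math. Anal. Appl.} 169 (1992), 210--228.
\end{thebibliography}
\end{document}
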